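\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\oQ}{\overline{\BQ}}
\newcommand{\oQl}{\overline{\BQ}_\ell}
\newcommand{\oF}{\overline{\BF}_q}
\newcommand{\opi}{\bar\pi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
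\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Computing the monodromy groups of\\ $\ell$-adic sheaves and exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the geometric and arithmetic monodromy groups of a semisimple lisse $\ell$-adic sheaf on a smooth variety over a finite field can be computed from its Frobenius polynomials and a bound on its ramification. The output consists of equations for the groups, up to conjugation, and includes their component groups. As a consequence, one algorithm computes the monodromy group of every family of exponential sums from the polynomials that define it. For smooth projective families we also compute the level of the $\ell$-adic image, in all characteristics different from~$\ell$. The results are unconditional.
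\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Intro}

Suppose that someone writes down a family of exponential sums over a finite field. Is there an algorithm that finds its monodromy group?

\medskip
The sums are traces of Frobenius elements in an $\ell$-adic representation of the fundamental group of the parameter space. The arithmetic monodromy group is the Zariski closure of the image of this representation, and the geometric monodromy group is the Zariski closure of the image of the geometric fundamental group. By Deligne's equidistribution theorem \cite[3.5]{WeilII} these groups control the distribution of the sums over large fields. We regard them as known when we have polynomial equations with algebraic coefficients which define them in some basis. From such equations one can read off the root datum, the component group, and the representation.

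The input can be the polynomials that occur in the sums. More generally it can be any semisimple lisse sheaf whose Frobenius polynomials have coefficients in a given number field and can be computed one at a time. In that generality one must also supply a bound on the ramification, for otherwise no finite number of Frobenius polynomials settles anything (Remark \ref{Needed}).

\medskip
We answer the question affirmatively, with no restriction on the rank, the characteristic, or the dimension of the base. Theorem \ref{Main} computes both groups for an abstract sheaf, and Theorem \ref{Sums} does so for an arbitrary family of exponential sums. Theorem \ref{Auto} computes the Zariski closure of the Langlands parameter of a cusp form on $\GL_n$ over a function field. For the cohomology of a smooth projective family, Theorem \ref{Families} computes the geometric monodromy group and the level of the $\ell$-adic image inside it. That theorem applies over any finitely generated field, and for a family over $\BZ[1/\ell]$ it finds all primes at which the monodromy drops.

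\medskip
Monodromy groups have been determined for a great many particular families, above all by Katz \cite{KatzGKM}, \cite{KatzESDE}, \cite{KatzMMP} and by Katz and Tiep \cite{KatzTiep}. Those arguments use special features of the family, such as its local monodromy or a small fourth moment. The closest general result that we know is that of Rojas-Le\'on \cite{Rojas}, who gave a finite test for whether the monodromy of a geometrically irreducible pure sheaf is finite. Madore and Orgogozo \cite{MO} showed that higher direct images can be computed modulo any power of~$\ell$. We use their work throughout, but it does not say which power is large enough to reveal the Zariski closure. In characteristic zero one can compute generators of the topological monodromy group (see \cite{PT} for hypersurfaces) and then their Zariski closure \cite{DJK}, and the analogous problem for linear differential equations was solved by Compoint and Singer \cite{CS} in the semisimple case and by Hrushovski \cite{Hru} in general. For abelian varieties over number fields, Zywina \cite{Zywina} recovers the root datum of the identity component from two Frobenius polynomials, assuming the Mumford--Tate conjecture and a compatibility conjecture.

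\medskip
The natural first attempt is to compute moments, that is, dimensions of invariants in tensor powers. Deligne's theory of weights gives these exactly. But even all moments together do not determine the group. For instance, the two groups of order $27$ and exponent $3$ have the same moments in their regular representations, and Larsen and Pink \cite{LP} found non-conjugate connected semisimple groups with the same moments.

Our algorithm therefore uses a second kind of information, namely the polynomial identities satisfied by the traces of words in \emph{several} group elements. We cannot compute such traces exactly, because a product of Frobenius elements need not be a Frobenius element. But we can approximate them $\ell$-adically with a guaranteed error, by a version of the method of Faltings \cite[\S5]{Faltings} and Serre. So we can refute any identity that fails, although this gives no way of confirming one that holds.

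This is enough. We first write down a finite list of candidates which is sure to contain the answer. One process then discards candidates whose moments are wrong, while another discards candidates that satisfy an identity which the sheaf violates. By a theorem of Vinberg \cite{Vinberg}, a candidate that survives the second process contains a conjugate of the true group. If it also survives the first, the inclusion is an equality. Thus after finitely many steps only one candidate is left. Running two searches side by side is a familiar device; it is used, for example, by Poonen, Testa, and van Luijk \cite{PTvL} for N\'eron--Severi groups and by Kuhn and Pink \cite{KuhnPink} for endomorphisms and Galois images of Drinfeld modules. There the searches meet because of the Tate conjecture, and here because of invariant theory.

\medskip
We prove no bound on the running time, and the algorithm is not practical as it stands. For a sheaf that is not semisimple we obtain the groups of its semisimplification; for a pure sheaf this does not change the geometric monodromy group. For sums with cohomology in several degrees we treat the alternating sum of the cohomology, which is the part that the sums determine. To separate the degrees one would need the $\ell$-adic Betti numbers of open varieties, whose computability is left open in \cite[11.5]{MO}.

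%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monodromy and invariants}
\label{Groups}

This section fixes the notation and proves the three facts about algebraic groups on which the algorithm rests. Reductive groups need not be connected, and the trivial group counts as semisimple.

\medskip
{\bf Sheaves:} Let $U$ be a smooth geometrically connected variety of dimension $d\ge1$ over~$\BF_q$, and let $\ell$ be a prime not dividing~$q$. Let $\pi$ be the fundamental group of~$U$. Normalize $\deg\colon\pi\to\hat\BZ$ so that the geometric Frobenius $\Frob_x$ at a closed point $x$ has degree $\deg x$. The kernel $\opi$ is the geometric fundamental group. We identify lisse $\oQl$-sheaves with continuous representations of $\pi$ that are defined over a finite extension of~$\BQ_\ell$.

It is convenient to treat several sheaves at once. Let $V_1,\ldots,V_s$ be semisimple lisse sheaves of ranks $n_1,\ldots,n_s$. Let $V$ be their direct sum and $n$ its rank. After choosing bases we have a homomorphism
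$$\rho\colon\ \pi\longrightarrow L(\oQl),\qquad L:=\GL_{n_1}\times\cdots\times\GL_{n_s}.$$
We write $\tr_j$ for the trace on the $j$-th factor of~$L$. Unless we say otherwise, conjugation means conjugation under $L(\oQl)$.

\medskip
{\bf The monodromy coset:} Let $A$ and $G$ be the Zariski closures of $\rho(\pi)$ and $\rho(\opi)$. These are the arithmetic and geometric monodromy groups. The group $A$ is reductive, and the identity component $G^\circ$ is semisimple by Deligne \cite[1.3.9]{WeilII}. The Zariski closure $F$ of the image of the set of elements of degree $1$ is a coset of~$G$, which we call the \emph{monodromy coset}. Since $A/G$ is commutative and reductive, the unipotent part of any element of $A$ lies in~$G$. So $F$ contains a semisimple element, and it is admissible in the following sense.

\begin{Def}\label{Adm}
An \emph{admissible coset} is a subset $\Phi=bH$ of~$L$, where $H$ is a closed subgroup with $H^\circ$ semisimple and $b$ is a semisimple element normalizing~$H$. Its \emph{moments} are the integers $m_a(\Phi):=\dim\,(V^{\otimes a})^H$ for $a\ge0$.
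\end{Def}

The coset determines $H=\Phi^{-1}\Phi$ as well as the Zariski closure $B$ of the group generated by~$\Phi$. The quotient $B/H$ is diagonalizable, so $B$ is reductive. For $\Phi=F$ these groups are $G$ and~$A$. Hence it suffices to compute~$F$.

\medskip
{\bf Trace identities:} A \emph{trace polynomial} in $r$ letters is a polynomial $\Theta$ in finitely many of the expressions $\tr_j(w)$, where $w$ is an element of the free group on $r$ letters. It defines a function on~$L^r$. By Procesi \cite{Procesi} these functions are exactly the regular functions invariant under simultaneous conjugation. We call $\Theta$ an \emph{identity of}~$\Phi$ if it vanishes on the cartesian power~$\Phi^r$.

We need two results on a reductive group $B$ over an algebraically closed field of characteristic zero, acting on $B^r$ by simultaneous conjugation.

\begin{Thm}\label{VR}
\begin{enumerate}
\item[(a)] (Richardson \cite[Thm.\;3.6]{Rich}; see also \cite[\S6]{BMR} for disconnected groups) An orbit in $B^r$ is closed if and only if the entries of any of its points generate a group with reductive Zariski closure.
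\item[(b)] (Vinberg \cite{Vinberg}, Martin \cite[Thm.\;1.1]{Martin}) If $B$ is a closed subgroup of~$L$, the morphism of affine quotients $B^r/\!/B\to L^r/\!/L$ is finite.
\end{enumerate}
\end{Thm}

\begin{Prop}\label{Contain}
Let $\Phi=bH$ and $\Phi'=b'H'$ be admissible cosets. Then $\Phi'$ is conjugate to a subset of $\Phi$ if and only if every identity of $\Phi$ is an identity of~$\Phi'$.
\end{Prop}

\begin{Proof}
The condition is clearly necessary. For the converse, note that $H'$ contains a finitely generated Zariski dense subgroup. So we can choose $\gamma=(\gamma_1,\ldots,\gamma_r)\in\Phi^{\prime r}$ such that the elements $\gamma_1^{-1}\gamma_i$ generate a dense subgroup of~$H'$. The $\gamma_i$ then generate a group with the same closure as the group generated by~$\Phi'$. This closure is reductive, so the $L$-orbit of $\gamma$ is closed by Theorem \ref{VR}~(a).

Let $B$ be the reductive group attached to~$\Phi$. As $B/H$ is commutative, the closed subset $\Phi^r$ of $B^r$ is stable under~$B$. Its image in $B^r/\!/B$ is therefore closed, and by Theorem \ref{VR}~(b) so is its image in $L^r/\!/L$. By assumption, every regular function that vanishes on the latter image vanishes at the image of~$\gamma$. Hence $\gamma$ has the same image as some $\delta\in\Phi^r$.

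The closure of the $B$-orbit of $\delta$ lies in $\Phi^r$ and contains a closed orbit. So we may assume that the $B$-orbit of $\delta$ is closed. Applying Theorem \ref{VR}~(a) first to $B$ and then to $L$ shows that its $L$-orbit is closed too. Two closed orbits with the same image in the quotient coincide. After conjugating $\Phi'$ we therefore have $\gamma\in\Phi^r$. Then all $\gamma_1^{-1}\gamma_i$ lie in~$H$, so $H'\subset H$ and $\Phi'=\gamma_1H'\subset\Phi$.
\end{Proof}

{\bf Moments:} Once there is an inclusion, the moments detect equality.

\begin{Prop}\label{Equal}
Let $\Phi'\subset\Phi$ be admissible cosets with $m_a(\Phi')=m_a(\Phi)$ for all~$a$. Then $\Phi'=\Phi$.
\end{Prop}

\begin{Proof}
The associated groups satisfy $H'\subset H$, and we must show that they are equal. The character $\det V$ is trivial on $H^\circ$ and thus has finite order on~$H$. So the dual $V^\vee\cong\Lambda^{n-1}V\otimes(\det V)^{-1}$ is a summand of a tensor power of~$V$. Since $V$ is faithful, every irreducible representation $W$ of $H$ is then a summand of some~$V^{\otimes a}$. The assumption forces $W^{H'}=W^H$. Applying this to the regular representation shows that every regular function on $H/H'$ is constant. But $H/H'$ is affine, because $H'$ is reductive. So it is a point.
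\end{Proof}

{\bf Finiteness:} For integers $c,e\ge1$ and a monic polynomial $P$ of degree~$n$, let $\CC(c,e,P)$ be the set of admissible cosets $bH$ such that $[H:H^\circ]\le c$ and such that some element of $b^eH$ has characteristic polynomial $P$ on~$V$. We will show that this set is finite up to conjugation. We begin by recalling a standard rigidity argument, which goes back to Weil and Richardson.

\begin{Lem}\label{Rigid}
Let $Q\subset\GL_m$ be a closed subgroup over an algebraically closed field of characteristic zero. Each of the following sets is finite up to conjugation under~$Q$:
\begin{enumerate}
\item[(a)] the subgroups of $Q$ of order at most a given number;
\item[(b)] the semisimple elements of $Q$ with all eigenvalues in a given finite set.
\end{enumerate}
\end{Lem}

\begin{Proof}
For a finite group~$\Delta$, the tangent space of $\Hom(\Delta,Q)$ at any point consists of $1$-cocycles with values in $\Lie Q$, and these are all coboundaries. So every $Q$-orbit is open, and there are only finitely many orbits. This proves (a).

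The set in (b) is the intersection of $Q$ with finitely many closed conjugacy classes of~$\GL_m$. Its tangent space at a point~$y$, translated to the identity, lies in $\Lie Q\cap(1-\Ad y)\,\mathfrak{gl}_m$. As $\Ad y$ is semisimple, this is $(1-\Ad y)\Lie Q$, the tangent space of the $Q$-orbit. Again every orbit is open.
\end{Proof}

\begin{Prop}\label{Finite}
The set $\CC(c,e,P)$ is finite up to conjugation.
\end{Prop}

\begin{Proof}
There are finitely many semisimple Lie algebras of bounded dimension, and each has finitely many representations of given dimension. So there are finitely many possibilities for $H^\circ$ up to conjugation. The same follows for $H$ by applying Lemma \ref{Rigid}~(a) to the normalizer of $H^\circ$ modulo~$H^\circ$. We may thus fix~$H$.

Let $N$ be the normalizer and $C$ the centralizer of $H$ in~$L$. Conjugation by $H$ is trivial on $N/H$, so by complete reducibility $\Lie N=\Lie H+\Lie C$. The normal subgroup $CH$ of $N$ therefore has finite index, say~$M$. Consider any $bH\in\CC(c,e,P)$ and write $b^MH=zH$ with $z\in C$. The image of $z$ in $N/H$ is semisimple, so we may replace $z$ by its semisimple part.

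Choose $y\in b^eH$ with characteristic polynomial~$P$. Then $y^M=z^eh$ with $h\in H$. For any eigenvalue $\alpha$ of~$z$, the eigenspace $V_\alpha\subset V$ is stable under~$H$, and
$$\det(y^M\,|\,V_\alpha)\ =\ \alpha^{e\dim V_\alpha}\cdot\det(h\,|\,V_\alpha).$$
The last factor is a root of unity of order at most~$c$, because $H^\circ$ has no non-trivial characters. The left hand side is the $M$-th power of a product of at most $n$ roots of~$P$. Hence $\alpha$ lies in a finite set that is independent of~$b$.

By Lemma \ref{Rigid}~(b) for~$N$, the element $z$ lies in one of finitely many conjugacy classes of~$N$. In a fixed faithful representation of $N/H$, the eigenvalues of $b^MH$ thus lie in a finite set, and so do those of~$bH$. Now apply Lemma \ref{Rigid}~(b) to $N/H$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational prerequisites}
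\label{Comp}

We list here the known algorithms that will be used without further comment.

\medskip
{\bf Algebraic numbers:} We fix a computable algebraic closure $\oQ$ of $\BQ$ with embeddings into $\oQl$ and~$\BC$, such that $\ell$-adic valuations and complex absolute values can be computed. Congruences modulo $\ell^k$ refer to the valuation ring of~$\oQl$. We extend the complex embedding to an isomorphism $\iota\colon\oQl\to\BC$, which is used only in proofs.

\medskip
{\bf Elimination of quantifiers:} Any first order statement in the language of fields with parameters in $\oQ$ can be decided, and it holds in $\oQ$ if and only if it holds in~$\oQl$. Suppose that first order formulas define a set and an equivalence relation on it with finitely many classes. Then one can find a system of representatives over~$\oQ$, by picking new elements until every element is equivalent to one already picked. It remains a system of representatives over~$\oQl$.

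\medskip
{\bf Linear algebraic groups:} From equations for a closed subgroup of $\GL_n$ over $\oQ$ one can find its Lie algebra and its connected components. For a given representation one can compute the image of the group and the space of invariants, and for a reductive group one can decompose the representation into irreducible ones and test these for isomorphism. One can also compute the Zariski closure of the group generated by finitely many matrices. See Derksen--Jeandel--Koiran \cite{DJK} and de Graaf \cite{deGraaf}. In particular one can find the connected group with a given semisimple Lie algebra, by taking the exponentials of a nilpotent basis. Adding representatives of the components and the element~$b$, one obtains the group $B$ attached to an admissible coset~$bH$.

\medskip
{\bf Coverings:} By a covering we mean a connected finite \'etale covering. One can enumerate the closed points and the Galois coverings of a given variety over a finite field. For each covering one can compute the Galois group, the field of constants, and the Frobenius class of any closed point. Galois coverings can also be enumerated over the algebraic closure of a finitely generated field. For the underlying effective algebraic geometry see \cite[Part~II]{MO}.

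\medskip
{\bf \'Etale cohomology:} Let $\Omega$ be the algebraic closure of a finitely generated field of characteristic different from~$\ell$.

\begin{Thm}\label{MO}
(Madore--Orgogozo \cite[0.1, 0.6--0.9]{MO})
\begin{enumerate}
\item[(a)] For a variety $X$ over $\Omega$ one can compute $H^i(X,\BZ/\ell)$ and $H^i_c(X,\BZ/\ell)$.
\item[(b)] For a morphism $f$ of varieties over $\Omega$ one can compute the sheaves $R^if_!(\BZ/\ell^k)$, functorially in the coefficients.
\item[(c)] For a smooth projective variety $X$ over $\Omega$ one can compute the torsion subgroup of $H^i(X,\BZ_\ell)$.
\item[(d)] For a morphism of schemes of finite type over $\BZ[1/\ell]$ one can partition the base into constructible sets according to the dimension of $H^i(-,\BZ/\ell)$ of the geometric fibers.
\end{enumerate}
\end{Thm}

Part (c) rests on an argument of Wittenberg \cite[Prop.\;8.3]{PTvL}. In (b) one obtains in particular a dense open subset on which the sheaf is locally constant, and its monodromy representation there.

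%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moments and candidates}
\label{Pieces}

We return to the sheaves $V_1,\ldots,V_s$ and specify how they are given.

\begin{Def}\label{Pres}
A \emph{presentation} of $V_1,\ldots,V_s$ consists of equations for $U$ and
\begin{enumerate}
\item[(a)] a number field $E\subset\oQ$ containing the coefficients of the characteristic polynomials of all $\Frob_x$ on all~$V_j$,
\item[(b)] a procedure which returns these polynomials for any given closed point~$x$, and
\item[(c)] a covering $U'\to U$ such that $\rho(\pi_1(U')\cap\opi)$ is a pro-$\ell$ group.
\end{enumerate}
\end{Def}

The covering in (c) is our bound on the ramification. One always exists: take any covering that trivializes the reduction of a stable lattice. In Sections \ref{Var} to \ref{Fam} we will construct it from more familiar data. Until then we assume that a presentation is given.

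The first step is the usual relation between moments and the top cohomology group, as in Katz \cite{KatzMMP}. We arrange it so that no purity assumption is needed.

\begin{Prop}\label{Moments}
For any $a\ge0$ one can effectively determine $m_a(F)$.
\end{Prop}

\begin{Proof}
The sheaf $W:=V^{\otimes a}$ is semisimple. Every irreducible lisse sheaf on $U$ is $\iota$-pure, by Lafforgue \cite[VII.6--8]{Laff} and Deligne \cite[\S1]{DelFin}. Thus $W$ is a direct sum of sheaves~$W_r$, indexed by real numbers $r>0$, such that all eigenvalues of $\Frob_x$ on $W_r$ have absolute value $r^{\deg x}$. We know the eigenvalues of every $\Frob_x$ on~$W$. A single closed point tells us which $r$ occur. Sorting the eigenvalues by absolute value then gives the characteristic polynomial of every $\Frob_x$ on every~$W_r$. So we can compute any number of terms of the power series
$$Z_r(T)\ :=\ \prod_x\det\bigl(1-T^{\deg x}\Frob_x\bigm|W_r\bigr)^{-1}
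\ =\ \prod_{i=0}^{2d}\det\bigl(1-T\Frob\bigm|H^i_c(U_{\oF},W_r)\bigr)^{(-1)^{i+1}}.$$

The group $H^i_c(U_{\oF},W_r)$ is a direct summand of $H^i_c(U'_{\oF},W_r)$. On each component of $U'_{\oF}$ the monodromy of $W_r$ is pro-$\ell$. The reduction of a stable lattice is therefore a successive extension of at most $n^a$ constant sheaves of rank~$1$. Hence the numerator and the denominator of $Z_r$ have degree at most
$$\beta\ :=\ n^a\cdot\sum_i\dim H^i_c(U'_{\oF},\BZ/\ell),$$
which we can compute by Theorem \ref{MO}~(a). Such a rational function is determined by its expansion modulo $T^{2\beta+1}$ and can be found from it by linear algebra.

The group $H^{2d}_c(U_{\oF},W_r)$ is the space of $\opi$-coinvariants of $W_r(-d)$. It has dimension $\dim W_r^G$, and the eigenvalues of Frobenius on it have absolute value~$rq^d$. By Deligne \cite[3.3.4, 3.3.10]{WeilII} the eigenvalues in degree $i<2d$ have absolute value at most $rq^{i/2}<rq^d$. Thus $\dim W_r^G$ is the number of poles of $Z_r$ of absolute value $(rq^d)^{-1}$, counted with multiplicity. Summing over $r$ gives $m_a(F)$.
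\end{Proof}

\begin{Prop}\label{List}
For any $c,e\ge1$ and any monic $P\in\oQ[T]$ of degree~$n$, one can effectively find a finite system of representatives for the conjugacy classes in $\CC(c,e,P)$, consisting of cosets defined over~$\oQ$.
\end{Prop}

\begin{Proof}
A subalgebra of $\Lie L$ is specified by a basis, and it is semisimple if and only if its Killing form is non-degenerate. This condition is of first order, and so is the conjugacy of two subalgebras. There are finitely many conjugacy classes, so we can find representatives, and from them equations for all possible groups $H^\circ$ up to conjugation.

Fix one such~$H^\circ$. A coset in $\CC(c,e,P)$ with this identity component is specified by elements $b,h_1,\ldots,h_c\in L$, where $H=h_1H^\circ\cup\ldots\cup h_cH^\circ$. The conditions on these elements are that $H$ is a group, that $b$ is diagonalizable and normalizes~$H$, and that some element of $b^eH$ has characteristic polynomial~$P$. These are first order conditions, as is the conjugacy of two such cosets. By Proposition \ref{Finite} there are finitely many classes, so again we can find representatives.
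\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Searching for violated identities}
\label{Search}

Our next aim is to approximate the traces of arbitrary elements of~$\pi$. We know no basis of $V$ and no matrix $\rho(g)$. Following Faltings \cite[\S5]{Faltings}, we work instead with the $\BZ_\ell$-algebra $R\subset\End(V)$ spanned by $\rho(\pi)$. All we need to know about it is a bound for its rank.

\begin{Lem}\label{RankR}
The ring $R$ is a free $\BZ_\ell$-module of rank at most $\nu:=n^2[E:\BQ]$. In particular all eigenvalues of its elements are $\ell$-adically integral.
\end{Lem}

\begin{Proof}
As $\rho(\pi)$ stabilizes a lattice over a finite extension of~$\BQ_\ell$, the module $R$ is finitely generated and free. Let $E_\lambda$ be the closure of $E$ in~$\oQl$. By the Chebotarev density theorem the trace on $V$ of any element of $R$ lies in~$E_\lambda$. Since $V$ is semisimple, the $\oQl$-span of $\rho(\pi)$ is a semisimple algebra, on which the form $\tr(xy\,|\,V)$ is non-degenerate. Choose a basis of this algebra among the elements of $\rho(\pi)$. Pairing with the basis embeds $R$ into $E_\lambda^D$ for some $D\le n^2$.
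\end{Proof}

\begin{Lem}\label{Step}
Let $Y\to U$ be a Galois covering, corresponding to an open normal subgroup $N\subset\pi$. One can effectively find a Galois covering of $U$ whose subgroup $N^+\subset N$ lies in the kernel of every continuous homomorphism $N\to\BZ/\ell$.
\end{Lem}

\begin{Proof}
The group $\bar N:=N\cap\opi$ is the fundamental group of a component of $Y_{\oF}$. By Theorem \ref{MO}~(a) we can compute the dimension $t$ of $\Hom(\bar N,\BZ/\ell)$. Go through the Galois coverings $Y'$ of $U$ that dominate~$Y$, with subgroups $N'$ and $\bar N':=N'\cap\opi$, until $\bar N/\bar N'$ has a quotient isomorphic to $(\BZ/\ell)^t$. This happens eventually, because the groups $\bar N'$ form a basis of neighborhoods of the identity in~$\bar N$. Then every continuous homomorphism $\bar N\to\BZ/\ell$ is trivial on~$\bar N'$. The restriction to $N'$ of any continuous homomorphism $N\to\BZ/\ell$ therefore factors through $N'/\bar N'\cong\hat\BZ$. So it suffices to extend the field of constants of $Y'$ by degree~$\ell$.
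\end{Proof}

\begin{Prop}\label{Tower}
For any $k\ge1$ one can effectively find
\begin{enumerate}
\item[(a)] a Galois covering $U_k\to U$ whose subgroup $N_k\subset\pi$ satisfies $\rho(N_k)\subset1+\ell^kR$,
\item[(b)] the image $D_k\subset\pi/N_k$ of the set of elements of degree~$1$, and
\item[(c)] functions $\tau_{j,k}\colon\pi/N_k\to E$ with $\tr_j\rho(g)\equiv\tau_{j,k}(gN_k)$ modulo $\ell^k$ for all $g\in\pi$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Replace $U'$ by its Galois closure. By Lemma \ref{RankR} the image of $\pi_1(U')$ in $(R/\ell R)^\times$ has order at most~$\ell^\nu$. By Definition \ref{Pres}~(c) it has a normal $\ell$-subgroup with cyclic quotient. After extending the field of constants of $U'$ by degree $(\ell^\nu)!$, the image is therefore an $\ell$-group. A non-trivial $\ell$-group has a quotient $\BZ/\ell$, so each application of Lemma \ref{Step} makes the image smaller until it is trivial. After $\nu$ applications we have a covering $U_1$ as in (a).

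Given~$N_k$, set $N_{k+1}:=N_k^+$. This has the required property, because the group $(1+\ell^kR)/(1+\ell^{k+1}R)$ is an $\BF_\ell$-vector space. This proves (a).

The set $D_k$ consists of the elements of $\Gal(U_k/U)$ that induce the geometric Frobenius on the field of constants, which gives (b). For (c), go through the closed points of $U$ until every conjugacy class of $\pi/N_k$ has occurred as the class of some $\Frob_x$. On that class let $\tau_{j,k}$ take the value $\tr_j\rho(\Frob_x)$. The congruence holds by (a), since $\tr_j$ is integral on~$R$.
\end{Proof}

\begin{Prop}\label{Components}
We have $[G:G^\circ]\le[\pi:N_2]$.
\end{Prop}

\begin{Proof}
The eigenvalues of any element of $1+\ell^2R$ are congruent to $1$ modulo~$\ell^2$. No non-trivial root of unity has this property, so they generate a torsion free group. The Zariski closure of the cyclic group generated by the element is therefore connected. Thus $\rho(N_2\cap\opi)\subset G^\circ$, and $\opi/(N_2\cap\opi)$ maps onto $G/G^\circ$.
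\end{Proof}

\begin{Prop}\label{Refute}
There is a procedure which, given an admissible coset $\Phi$ defined over~$\oQ$, terminates if and only if $F$ is not conjugate to a subset of~$\Phi$.
\end{Prop}

\begin{Proof}
We can decide whether a trace polynomial with coefficients in $\oQ$ is an identity of~$\Phi$. Enumerate all triples $(\Theta,k,\sigma)$, where $\Theta$ is an identity of $\Phi$ in some number $r$ of letters whose coefficients are algebraic integers, $k\ge1$, and $\sigma\in D_k^r$. For each triple substitute $\tau_{j,k}(w(\sigma))$ for $\tr_j(w)$ in~$\Theta$. Stop if the resulting algebraic number is not congruent to $0$ modulo~$\ell^k$.

If $g_1,\ldots,g_r\in\pi$ are elements of degree $1$ that lift~$\sigma$, this number is congruent to $\Theta(\rho(g_1),\ldots,\rho(g_r))$ modulo~$\ell^k$. So if the procedure stops, then $\Theta$ is not an identity of~$F$, and $F$ is not conjugate to a subset of~$\Phi$.

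Conversely, assume that $F$ is not conjugate to a subset of~$\Phi$. By Proposition \ref{Contain} some identity $\Theta$ of $\Phi$ fails on~$F$. Being an identity of $\Phi$ is a system of linear conditions over $\oQ$ on the coefficients. So we may take the coefficients of $\Theta$ to be algebraic, and after scaling to be algebraic integers. By Zariski density there are elements $g_i$ of degree $1$ with $\Theta(\rho(g_1),\ldots,\rho(g_r))\ne0$. This value is non-zero modulo $\ell^k$ for large~$k$, so the procedure stops.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main algorithm}
\label{MainAlg}

\begin{Thm}\label{Main}
Given a presentation of semisimple lisse sheaves $V_1,\ldots,V_s$ on~$U$, one can effectively find an admissible coset defined over $\oQ$ which is conjugate to their monodromy coset. In particular, one can effectively find equations over $\oQ$ for the geometric and arithmetic monodromy groups $G\subset A\subset\prod_j\GL_{n_j}$, up to simultaneous conjugation.
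\end{Thm}

\begin{Proof}
Compute $c:=[\pi:N_2]$ with Proposition \ref{Tower}. Pick a closed point $x$ of~$U$, let $e$ be its degree, and compute the characteristic polynomial $P$ of $\Frob_x$ on~$V$. With Proposition \ref{List} make a list of representatives for the conjugacy classes in $\CC(c,e,P)$. Then let the following two processes work on the list simultaneously. When only one entry remains, stop both and return that entry.

\medskip{\it Process (a): Compare moments:}
For $a=1,2,\ldots$ compute $m_a(F)$ with Proposition \ref{Moments}, and compute $m_a(\Phi)$ for every $\Phi$ on the list. Delete $\Phi$ if the two numbers differ.

\medskip{\it Process (b): Refute identities:}
Run the procedure of Proposition \ref{Refute} for all $\Phi$ on the list at once. Delete $\Phi$ if its procedure terminates.

\medskip{\it Correctness and termination:}
Write $F=bG$. The element $\rho(\Frob_x)$ lies in $b^eG$, so by Proposition \ref{Components} the coset $F$ belongs to $\CC(c,e,P)$. Hence exactly one entry of the initial list is conjugate to~$F$, and neither process deletes it.

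Imagine the processes running forever, and let $\Phi$ be an entry that is never deleted. Since it survives process (b), some conjugate of $F$ is contained in~$\Phi$. Since it survives process (a), this conjugate has the same moments as~$\Phi$. By Proposition \ref{Equal} it is equal to~$\Phi$. So each of the finitely many wrong entries is deleted at some time, and the algorithm stops with the right one.
\end{Proof}

\begin{Rem}\label{Two}
\rm With $s=2$ the theorem compares two sheaves. From the subgroup $G\subset\GL_{n_1}\times\GL_{n_2}$ one can decide whether $V_1$ and $V_2$ are geometrically isomorphic, whether they become so on some covering, and whether $G$ is the product of the two separate geometric monodromy groups. For the first two questions one tests $V_1$ and $V_2$ for isomorphism as representations of~$G$, respectively of~$G^\circ$.
\end{Rem}

\begin{Rem}\label{Needed}
\rm No algorithm that only queries Frobenius polynomials can do without a bound on the ramification. Given finitely many closed points of~$\BA^1$, choose a polynomial $f$ of degree prime to $q$ that vanishes at all of them. The Artin--Schreier sheaf of $f$ agrees with the constant sheaf at these points, but its geometric monodromy group is non-trivial.
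\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variation for curves}
\label{Var}

On a curve the covering in a presentation can be replaced by a number.

\begin{Prop}\label{Swan}
Assume that $U$ is a curve. From the data \ref{Pres} (a) and (b) and an upper bound $\sigma$ for the Swan conductors of $V$ at the missing points, one can effectively find a covering as in \ref{Pres}~(c).
\end{Prop}

\begin{Proof}
Lemma \ref{RankR} does not use the covering. Let $Y\to U$ be the Galois covering defined by the kernel of $\pi\to(R/\ell R)^\times$. Its degree $\delta$ is at most~$\ell^\nu$, and $\rho(\pi_1(Y))\subset1+\ell R$ is pro-$\ell$. We do not know~$Y$, but it suffices to find a covering that dominates it.

At each missing point the ramification groups of upper index $>\sigma$ act trivially on~$V$, and hence on~$Y$. By the conductor-discriminant formula the exponent of the discriminant of $Y/U$ at that point is at most $\delta(\sigma+1)$. The Hurwitz formula now gives an explicit upper bound $g$ for the genus of~$Y$.

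Fix a closed point $\infty$ on the smooth completion of~$U$. The pullback of the divisor $(2g+1)\infty$ to the smooth completion of $Y$ is very ample, so its Riemann--Roch space generates the function field of~$Y$. Every element of this space is a root of a monic polynomial of degree at most $\ell^\nu$ with coefficients in the Riemann--Roch space of $\ell^\nu(2g+1)\infty$. There are finitely many such polynomials, and we can list them. Among the extensions of $\BF_q(U)$ generated by one of their roots, keep those that are \'etale over~$U$. Their compositum contains the function field of~$Y$.
\end{Proof}

Let $\Pi$ be a cuspidal automorphic representation of $\GL_n$ over a global function field, with central character of finite order. By Lafforgue \cite[VI.9, VII.5, VII.6]{Laff} there is an irreducible lisse sheaf on the curve of unramified places whose Frobenius polynomials are the Hecke polynomials of~$\Pi$. These have coefficients in a number field, and the Artin conductor of the sheaf is the conductor of~$\Pi$. This sheaf is the Langlands parameter of~$\Pi$. Proposition \ref{Swan} and Theorem \ref{Main} thus give:

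\begin{Thm}\label{Auto}
Given the conductor of~$\Pi$, a number field containing the coefficients of its Hecke polynomials, and a procedure that returns these polynomials, one can effectively determine the Zariski closure of the image of the Langlands parameter of $\Pi$ up to conjugation.
\end{Thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of exponential sums}
\label{Exp}

Now let $U$ be affine, and take arbitrary polynomials $f,h,f_1,\ldots,f_r\in\CO(U)[x_1,\ldots,x_m]$. Let $\psi$ be a non-trivial additive character and $\chi$ a multiplicative character of~$\BF_q$, with values in~$\oQ$. For a finite extension $\kappa$ of $\BF_q$ and a point $t\in U(\kappa)$ set
$$S(\kappa,t)\ :=\ \sum_x\ \psi\bigl(\mathrm{Tr}_{\kappa/\BF_q}f(t,x)\bigr)\cdot\chi\bigl(\mathrm{N}_{\kappa/\BF_q}h(t,x)\bigr),$$
where $x$ runs through the points of $\kappa^m$ with $h(t,x)\ne0$ and $f_i(t,x)=0$ for all~$i$. The summand is the trace function of the rank one sheaf $\CL:=\CL_\psi(f)\otimes\CL_\chi(h)$.

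By the trace formula there are semisimple lisse sheaves $V^+$ and $V^-$ on a dense open subset of~$U$, without a common irreducible summand, such that on this subset
$$S(\kappa,t)\ =\ \tr(\Frob_{\kappa,t}\,|\,V^+)-\tr(\Frob_{\kappa,t}\,|\,V^-).$$
By the Chebotarev density theorem they are unique up to shrinking the open subset, which does not affect monodromy. By the \emph{monodromy coset and groups of the family} we mean those of the pair $(V^+,V^-)$.

In the classical examples the cohomology of the generic fiber is concentrated in one degree and pure. Then $V^+\oplus V^-$ is its semisimplification. As pure lisse sheaves are geometrically semisimple \cite[3.4.1]{WeilII}, the group $G$ is then the geometric monodromy group of the cohomology itself.

In general the difficulty is that we know only the difference of two trace functions. We get around it by slicing with generic hyperplanes, as Katz \cite{KatzBetti} does to bound Betti numbers. The tool is the weak Lefschetz theorem in the following form.

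\begin{Thm}\label{WL}
(Deligne, see Katz \cite[Cor.\;A.5]{KatzACT})
Let $X$ be a smooth connected variety of dimension $j\ge1$ over an algebraically closed field of characteristic different from~$\ell$, with a quasi-finite morphism to $\BP^N$ and a lisse $\oQl$-sheaf~$\mathcal M$. Let $X'$ be the inverse image of a general hyperplane. Then $H^i(X,\mathcal M)\to H^i(X',\mathcal M)$ is bijective for $i<j-1$ and injective for $i=j-1$.
\end{Thm}

\begin{Thm}\label{Sums}
From $U$, $f$, $h$, $f_1,\ldots,f_r$, $\psi$, and $\chi$ one can effectively determine the ranks of $V^+$ and $V^-$ and, up to conjugation, the monodromy coset and the geometric and arithmetic monodromy groups of the family.
\end{Thm}

\begin{Proof}
{\it Removing the equations:} Introduce new variables $y_1,\ldots,y_r$, replace $f$ by $f+\sum y_if_i$, and drop the conditions $f_i=0$. This multiplies $S(\kappa,t)$ by~$|\kappa|^r$, and hence the monodromy coset by the scalar~$q^r$. So we may assume that $r=0$. We may also assume that $h\ne0$.

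\medskip{\it Slicing:} Let $\Aff_m$ be the group of invertible affine transformations of~$\BA^m$, and set $M:=U\times\Aff_m$. For $0\le j\le m$ let $X_j\to M$ be the family whose fiber over $(t,\alpha)$ is the open subset $h(t,x)\ne0$ of the affine subspace $\alpha(\BA^j\times\{0\})$. Let $S_j(\kappa,t,\alpha)$ be the sum over this fiber, so that $S_m=S$. Set $X_{-1}:=\varnothing$ and $S_{-1}:=0$.

The geometric generic fiber $\bar X_j$ is a non-empty affine open subset of an affine space of dimension~$j$. As $\Aff_m$ acts transitively on flags of affine subspaces, $\bar X_{j-1}$ is a generic hyperplane section of it. By Theorem \ref{WL} the relative cohomology $H^i(\bar X_j,\bar X_{j-1};\CL^\vee)$ vanishes for $i<j$, and by Artin's vanishing theorem it vanishes for $i>j$. It carries an action of the absolute Galois group of~$\BF_q(M)$. Let $W_j$ be the semisimplification of $H^j(\bar X_j,\bar X_{j-1};\CL^\vee)^\vee(-j)$. The long exact sequence and Poincar\'e duality give the equation of virtual representations
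$$(-1)^j[W_j]\ =\ \sum_i(-1)^i[H^i_c(\bar X_j,\CL)]-\sum_i(-1)^i[H^i_c(\bar X_{j-1},\CL)(-1)].\leqno(*)$$

{\it Constructing a presentation:} Let $Y_j\to X_j$ be the finite \'etale morphism defined by $z^q-z=f$ and $w^{q-1}=h$, and let $p_j\colon Y_j\to M$ be the projection. With Theorem \ref{MO}~(b) find a dense open subset $M_0\subset M$ on which all $R^ip_{j!}(\BZ/\ell)$ are locally constant, and a covering $M'\to M_0$ on which they become geometrically constant. These are first found over~$\oF$. We make $M_0$ defined over $\BF_q$ by intersecting it with its conjugates, and we view a model of the covering over a finite extension of $\BF_q$ as a covering of~$M_0$.

By induction on $k$ and the long exact sequence, all $R^ip_{j!}(\BZ/\ell^k)$ are locally constant on~$M_0$, and their geometric monodromy on $M'$ is an $\ell$-group. Thus $R^ip_{j!}\oQl$ is lisse on~$M_0$, with pro-$\ell$ geometric monodromy on~$M'$ and with rank at most that of $R^ip_{j!}(\BZ/\ell)$. Its generic stalk has $H^i_c(\bar X_j,\CL)$ as a direct summand. By $(*)$ it follows that $W_j$ is lisse on~$M_0$, has pro-$\ell$ geometric monodromy on~$M'$, and has rank at most a known number.

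Again by $(*)$, the trace function of $W_j$ is $(-1)^j(S_j-|\kappa|\,S_{j-1})$. We can evaluate it at any point over any finite field, and its values lie in the cyclotomic field generated by the values of $\psi$ and~$\chi$. Together with the bound on the rank, Newton's identities give the characteristic polynomial of any Frobenius. We therefore have a presentation of the pair of semisimple sheaves
$$W^+:=\bigoplus_{j\ \mathrm{even}}W_j(j-m),\qquad W^-:=\bigoplus_{j\ \mathrm{odd}}W_j(j-m).$$
Theorem \ref{Main} yields its monodromy coset $\tilde F$ and its arithmetic monodromy group~$\tilde A$.

\medskip{\it Cancelling:} The difference of the trace functions of $W^+$ and $W^-$ is
$$\sum_{j=0}^m|\kappa|^{m-j}\bigl(S_j-|\kappa|\,S_{j-1}\bigr)\ =\ S.$$
Since $\Aff_m$ is geometrically irreducible, the absolute Galois group of $\BF_q(M)$ maps onto that of $\BF_q(U)$, compatibly with degrees. So the pullbacks of $V^+$ and $V^-$ are still semisimple without a common irreducible summand, and they have the same monodromy coset as before. Comparing traces shows that $W^+\cong V^+\oplus J$ and $W^-\cong V^-\oplus J$ for some~$J$. Decompose $W^+$ and $W^-$ into irreducible representations of~$\tilde A$, and cancel isomorphic summands in pairs as long as possible. What remains is $V^+$ and~$V^-$, and the image of $\tilde F$ in $\GL(V^+)\times\GL(V^-)$ is the desired coset.
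\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth projective families}
\label{Fam}

In this last section the ground field varies. Let $B$ be a scheme of finite type over $\BZ[1/\ell]$, let $U\to B$ be a smooth separated morphism of finite type with geometrically connected fibers of positive dimension, and let $f\colon X\to U$ be smooth and projective. Fix $i\ge0$. For a point $s\in B$ and a geometric point $\bar u$ of the geometric fiber~$U_{\bar s}$, let $\Lambda$ be the quotient of $H^i(X_{\bar u},\BZ_\ell)$ by its torsion. Let
$$\Gamma_s\ \subset\ \GL(\Lambda)\ \cong\ \GL_n(\BZ_\ell)$$
be the image of $\pi_1(U_{\bar s})$, and let $G_s$ be its Zariski closure over~$\BQ_\ell$. Any smooth projective family over a finitely generated field of characteristic different from $\ell$ arises at the generic point of such a scheme~$B$.

\begin{Thm}\label{Families}
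One can effectively partition $B$ into finitely many locally closed subsets, on each of which $\Gamma_s$ is constant up to conjugation in $\GL_n(\BZ_\ell)$. For each subset one can effectively determine
\begin{enumerate}
\item[(a)] the group $G_s$ up to conjugation in $\GL_n(\oQl)$, and
\item[(b)] an integer $k$ such that $\Gamma_s$ contains all elements of $G_s(\BQ_\ell)\cap\GL_n(\BZ_\ell)$ that are congruent to $1$ modulo~$\ell^k$, together with the image of $\Gamma_s$ in $\GL_n(\BZ/\ell^k)$ up to conjugation.
\end{enumerate}
\end{Thm}

\begin{Proof}
{\it Part (a) over a finite field:} First let $B=\Spec\BF_q$, and drop the index~$s$. Let $V$ be the semisimplification of $R^if_*\oQl$. The latter sheaf is pure, hence geometrically semisimple, so $G$ is the geometric monodromy group of~$V$. The zeta function of any closed fiber can be computed by counting points, because Theorem \ref{MO}~(a) bounds the degrees of its numerator and denominator. By the Weil conjectures it determines the Frobenius polynomial on~$V$, which has rational coefficients. With Theorem \ref{MO}~(b) find a covering on which $R^if_*(\BZ/\ell)$ is geometrically constant. As $\Lambda/\ell\Lambda$ is a subquotient of $H^i(X_{\bar u},\BZ/\ell)$, the geometric monodromy on this covering is pro-$\ell$. So we have a presentation of~$V$, and Theorem \ref{Main} gives (a).

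\medskip{\it Part (b) over a finite field:} With Theorem \ref{MO}~(c) find $t$ such that $\ell^t$ kills the torsion of the $\BZ_\ell$-cohomology of $X_{\bar u}$ in degrees $i$ and $i+1$. Then the image of
$$H^i(X_{\bar u},\BZ/\ell^{k+2t})\longrightarrow H^i(X_{\bar u},\BZ/\ell^{k+t})$$
is $H^i(X_{\bar u},\BZ_\ell)/\ell^{k+t}$, and $\ell^t$ times this image is naturally isomorphic to $\Lambda/\ell^k\Lambda$. By Theorem \ref{MO}~(b) we can thus compute the image of $\Gamma$ modulo $\ell^k$ for every~$k$.

Set $\Gamma^*:=G(\BQ_\ell)\cap\GL(\Lambda)$. By Chevalley's theorem on algebraic hulls, the Lie algebras of $\Gamma$ and $G$ have the same derived algebra. Since $\Lie G$ is semisimple, they are equal. So $\Gamma$ and $\Gamma^*$ are both $\ell$-adic Lie groups of dimension $\dim G$, which we know from (a). Let $\Gamma(k)$ and $\Gamma^*(k)$ be the kernels of reduction modulo~$\ell^k$. For $k\ge2$ the $\ell$-th power map embeds $\Gamma(k)/\Gamma(k+1)$ into $\Gamma(k+1)/\Gamma(k+2)$, and by the logarithm these quotients have order $\ell^{\dim G}$ for all large~$k$. The same holds for~$\Gamma^*$. Search for $k\ge2$ such that $\Gamma(k)/\Gamma(k+1)$ has order $\ell^{\dim G}$. From this $k$ onward the successive quotients for $\Gamma$ and $\Gamma^*$ agree. Hence $\Gamma(k)=\Gamma^*(k)$, which gives (b).

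\medskip{\it The general case:} By noetherian induction we may assume that $B$ is integral, and it suffices to find a dense open subset on which $\Gamma_s$ is constant. For then we can apply the previous steps at any closed point of that subset. We make the Frattini argument of Serre \cite[\S10.6]{Serre} and Katz \cite[8.18]{KatzESDE} effective.

Let $\eta$ be the generic point of $B$ and $\Omega$ an algebraic closure of its residue field. Find a Galois covering $U'\to U_\Omega$ that trivializes $R^if_*(\BZ/\ell)$. As in the proof of Lemma \ref{Step}, find a Galois covering $U''\to U_\Omega$ that dominates $U'$ and all its cyclic coverings of degree~$\ell$. The image of $\pi_1(U')$ in $\Gamma_\eta$ is an open normal pro-$\ell$ subgroup. The image $\Gamma''$ of $\pi_1(U'')$ lies in the Frattini subgroup of this normal subgroup, and therefore in the Frattini subgroup of~$\Gamma_\eta$.

Spread $U''$ out to a Galois covering of $U_{B'}$, where $B'\to B$ is dominant and of finite type, and $B'$ is integral with function field contained in~$\Omega$. Using Theorem \ref{MO}~(d) in degree~$0$, shrink $B'$ so that all geometric fibers of this covering over $B'$ are connected. We can find a dense open subset of $B$ inside the image of~$B'$. It remains to show that $\Gamma_s$ is conjugate to $\Gamma_\eta$ for every $s\in B'$.

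Choose a valuation ring $\CO$ of $\Omega$ that dominates the local ring of $B'$ at~$s$. Its residue field $\kappa$ is algebraically closed, and $\Gamma_s$ is the image of $\pi_1(U_\kappa)$. The scheme $U_\CO$ is normal and irreducible, so $\pi_1(U_\Omega)\to\pi_1(U_\CO)$ is surjective. As $R^if_*\BZ_\ell$ is lisse on~$U_\CO$, the group $\pi_1(U_\CO)$ acts on $\Lambda$ with image~$\Gamma_\eta$. After a choice of path this makes $\Gamma_s$ a closed subgroup of~$\Gamma_\eta$. Since the covering stays connected over~$\kappa$, the group $\pi_1(U_\kappa)$ maps onto its Galois group. Thus $\Gamma_s\Gamma''=\Gamma_\eta$. As $\Gamma''$ lies in the Frattini subgroup, we conclude that $\Gamma_s=\Gamma_\eta$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
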